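\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\W{\mathcal W}
\newcommand\LL{\mathbb L}
\newcommand\I{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\Large Optimal rates for minimal distances in the central limit theorem for stationary martingales}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider stationary martingale differences whose conditional variances satisfy a projective criterion. We prove that the minimal distance of order $r>1$ between the normalized sum and its Gaussian limit is $O(n^{-1/2})$ as soon as the moment of order $r+2$ is finite, as in the independent case. For $r=1$ the same rate holds if $\E|X_0|^3\log(e+|X_0|)<\infty$, and this moment condition cannot be weakened. With a third moment only, the exact rate is $o(n^{-1/2}\log n)$. No assumption is made on conditional moments of order higher than two.
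\end{abstract}

\section{Introduction and notations}

Throughout, $(X_i)_{i\in\mathbb Z}$ is a strictly stationary sequence of centered real random variables and $S_n=X_1+\dots+X_n$. We write $P_Z$ for the law of $Z$, and $G_t$ for the centered normal law with variance $t$. For $r\ge1$, the minimal (or Wasserstein) distance between two laws $\mu,\nu$ with distribution functions $F_\mu,F_\nu$ is
\[
W_r(\mu,\nu)=\Big(\int_0^1|F_\mu^{-1}(u)-F_\nu^{-1}(u)|^r\,du\Big)^{1/r}.
\]
If the $X_i$ are independent and belong to $\LL^p$, $p>2$, then
\begin{equation}\label{rate}
W_r(P_{n^{-1/2}S_n},G_{\sigma^2})=O(n^{-(p-2)/(2r)})\quad\text{for }\max(1,p-2)\le r\le p .
\end{equation}
The extreme cases are due to Ibragimov (1966) for $r=1$, Sakhanenko (1985) for $r=p$, and Rio (2009) and Bobkov (2018) for $r=p-2$. The others follow by interpolation.

Dedecker, Merlev\`ede and Rio (2009, Theorem 2.1 and Corollary 2.1) extended \eqref{rate} to stationary martingale differences for $p\le3$, under conditions on $\E(S_n^2|\F_0)$ alone. There is one exception: for $(r,p)=(1,3)$ their bound is $O(n^{-1/2}\log n)$. Their theorem therefore never gives the rate $n^{-1/2}$. It leaves open whether the logarithm is needed, and what happens for $p>3$.

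The rate $n^{-1/2}$ has been reached under dependence conditions which also control moments of higher order. For $r=1$, see P\`ene (2005), Dedecker and Rio (2008), and Zhang and Xie (2026). For $r=2$, see Dedecker, Merlev\`ede and Rio (2023), who treat bounded variables, and Hafouta and Lepp\"anen (2026). Liu and Austern (2022) treat all $r$ under local dependence or strong mixing.

When only the conditional variances are controlled, the bounds known to us are all slower, even for bounded increments with constant conditional variance. In that case Dedecker, Merlev\`ede and Rio (2022) and Guo (2024) give $n^{-1/2}\log n$ for $r=1$ and $n^{-1/4}$ for $r=2$. Fang, Koike and Su (2026) obtain $n^{-1/2}\log n$ for every $r$ under moments of order $3r$, when the conditional variances are bounded below and have a deterministic sum. These three papers do not assume stationarity, and the last one is multivariate.

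We answer both questions. Our results are simplest to state when $\E(X_1^2|\F_0)=1$. In that case, with no mixing or ergodicity assumption,
\begin{align*}
\sqrt n\,W_r(P_{n^{-1/2}S_n},G_1)&\le C_r(\E|X_0|^{r+2})^{1/r}&&\text{for every }r>1,\\
\sqrt n\,W_1(P_{n^{-1/2}S_n},G_1)&=O(1)&&\text{if }\E|X_0|^3\log(e+|X_0|)<\infty .
\end{align*}
The first line is the Rio--Bobkov inequality. Unlike in the independent case, it fails for $r=1$: the logarithm in the second moment condition cannot be replaced by any function of smaller order.

The proofs rest on two observations. First, the distance between the \emph{conditional} law of $S_n$ and $G_n$ is subadditive in $n$, so it is enough to bound its average over $n$. Second, after this averaging, the Lindeberg method produces the solution of a heat equation with a source term. Its third derivative is a parabolic singular integral of the source, and the cancellation in this integral removes the logarithm. We borrow the dyadic treatment of conditional variances from Dedecker, Merlev\`ede and Rio (2009), and the conditional distance from their 2023 paper.

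Section 2 contains the results for martingales. Section 3 transfers them to other stationary sequences, and Section 4 gives two applications. The proofs are in Section 5, and the analytic lemmas are in the Appendix.

\subsection{Preliminary notations}

Let $T$ be an invertible, bimeasurable, measure preserving map of $(\Omega,\mathcal A,\PP)$. Let $\F_i=T^{-i}\F_0$ be a nondecreasing filtration, $\E_i=\E(\cdot|\F_i)$, and $X_i=X_0\circ T^i$. We speak of martingale differences if $X_0$ is $\F_0$-measurable and $\E_{-1}X_0=0$. We then set
\[
\sigma^2=\E X_0^2,\qquad \xi_k=\E_0(X_k^2)-\sigma^2,\qquad Z_n=\E_0(S_n^2/n)-\sigma^2 .
\]
Our upper bounds concern
\[
\W_r(n)=\big(\E\,W_r^r(P_{n^{-1/2}S_n|\F_0},G_{\sigma^2})\big)^{1/r},
\]
which is at least $W_r(P_{n^{-1/2}S_n},G_{\sigma^2})$. The nonincreasing quantile function of $|Z|$ is denoted by $Q_Z$, and $L(u)=\log(e/u)$. Next, $\varphi_t$ is the density of $G_t$, $H_tf=f*G_t$, and $Y$ is a standard normal variable with distribution function $\Phi$. Finally, $\mathcal M$ is the uncentered Hardy--Littlewood maximal operator on $\R$.

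\section{Martingale differences}

We begin with the distance of order one.

\begin{Theorem}\label{T1}
Let $(X_i)$ be stationary martingale differences and $\tau\in[0,1]$. Assume that $\E\big(|X_0|^3\log^\tau(e+|X_0|)\big)<\infty$ and
\begin{equation}\label{C}
\sum_{n\ge1}\frac1{n^{1/2}}\int_0^1Q_{Z_n}L^{1/2+\tau}du<\infty,\qquad
\sum_{n\ge1}\frac1{n^{2/3}}\Big(\int_0^1(Q_{Z_n}L^\tau)^{3/2}du\Big)^{2/3}<\infty .
\end{equation}
Then $\W_1(n)=O(n^{-1/2})$ if $\tau=1$, and $\W_1(n)=o\big(n^{-1/2}(\log n)^{1-\tau}\big)$ if $\tau<1$.
\end{Theorem}

\begin{Remark}
For $\tau=0$, these are exactly the hypotheses of Theorem 2.1 of Dedecker, Merlev\`ede and Rio (2009) with $p=3$. By H\"older's inequality, \eqref{C} holds for every $\tau$ if $\sum n^{-1/2}\|Z_n\|_q<\infty$ for some $q>3/2$.
\end{Remark}

Theorem \ref{T1} is optimal for every $\tau$, even when $Z_n=0$.

\begin{Theorem}\label{T2}
Let $\psi:[0,\infty[\,\to[1,\infty[$ be nondecreasing, and let $b_n\ge1$ satisfy $b_n\psi(n)=o(\log n)$. There are stationary ergodic martingale differences with $\E_0X_1^2=1$ and $\E\big(|X_0|^3\psi(|X_0|)\big)<\infty$ such that
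\[
\limsup_{n\to\infty}\frac{\sqrt n}{b_n}\,W_1(P_{n^{-1/2}S_n},G_1)=\infty .
\]
\end{Theorem}

The choice $\psi=1$ shows that, under a third moment, nothing better than $o(n^{-1/2}\log n)$ is true. The choice $b_n=1$ shows that no moment condition with $\psi=o(\log)$ gives the rate $n^{-1/2}$.

For $p>3$ the moment condition needs no logarithmic correction. Set
\[
\theta_k=\|\xi_k\|_{p/2},\qquad
\beta_k=\Big(\int_0^1\min\big(Q_{\xi_k},Q_{\xi_k}^{p-2}\big)L^{(p-2)/2}du\Big)^{1/(p-2)} .
\]

\begin{Theorem}\label{T3}
Let $p>3$ and let $(X_i)$ be stationary martingale differences in $\LL^p$ with
\begin{equation}\label{H}
\sum_{k\ge1}k^{-1/2}\beta_k<\infty\qquad\text{and}\qquad\sum_{k\ge1}k^{1/p-1}\theta_k^{1/(p-2)}<\infty .
\end{equation}
Then $\W_r(n)=O(n^{-(p-2)/(2r)})$ for every $r\in[p-2,p]$. In particular, $\W_{p-2}(n)=O(n^{-1/2})$. If $\E_0X_1^2=1$, then $\W_{p-2}(n)\le C_p(\E|X_0|^p)^{1/(p-2)}n^{-1/2}$, where $C_p$ depends only on $p$.
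\end{Theorem}

\begin{Remark}\label{simple}
For $p<4$, H\"older's inequality gives $\beta_k\le C\theta_k$. Since $\theta_k$ is nonincreasing, \eqref{H} then follows from $\sum k^{-1/2}\theta_k<\infty$. For $p\ge4$, it follows from $\theta_k=O(k^{2/p-1}(\log k)^{-c})$ with $c>p-2$. To see this, cut the integral defining $\beta_k$ at $u=k^{-p}$, and use $\min(z,z^{p-2})\le z^{p/2}$ to the right of this point and $\min(z,z^{p-2})\le z$ to the left.

Unlike \eqref{C}, condition \eqref{H} bears on the $\xi_k$ and not on their Ces\`aro means $Z_n$. We do not know whether Ces\`aro means would suffice for $p>3$.
\end{Remark}

By Markov's inequality, the Kolmogorov distance to a nondegenerate normal law is at most $CW_r^{r/(r+1)}$. This gives the following bounds.

\begin{Corollary}
Let $\sigma>0$. Then $\sup_x|\PP(S_n\le x\sigma\sqrt n)-\Phi(x)|$ is $O(n^{-(p-2)/(2p-2)})$ under the assumptions of Theorem \ref{T3}. It is $O(n^{-1/4})$ under those of Theorem \ref{T1} with $\tau=1$.
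\end{Corollary}

\section{Other stationary sequences}

\begin{Proposition}\label{cob}
Let $X_0=X_0^*+\gamma-\gamma\circ T$, where the $X_0^*\circ T^i$ are martingale differences with variance $\sigma^2$. If they satisfy the assumptions of Theorem \ref{T3} and $\gamma\in\LL^p$, then \eqref{rate} holds. If they satisfy those of Theorem \ref{T1} and $\gamma\in\LL^1$, then $W_1(P_{n^{-1/2}S_n},G_{\sigma^2})$ obeys the bounds of that theorem.
\end{Proposition}

Indeed, the two partial sums differ by at most $2\|\gamma\|_r$ in $\LL^r$.

\section{Applications}

\subsection{Bounded martingale differences}

\begin{Corollary}\label{bdd}
Let $r>1$, and let $(X_i)$ be bounded stationary martingale differences with $\|\xi_k\|_1=O(k^{-\kappa})$ for some $\kappa>r/2$. Then $\W_r(n)=O(n^{-1/2})$.
\end{Corollary}

\noindent{\bf Proof.} With $p=r+2$, we have $\theta_k=O(k^{-2\kappa/p})$ and $\beta_k=O(k^{-\kappa/r}\sqrt{\log k})$. Hence \eqref{H} holds. $\square$

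\medskip
For $r=2$ we need $\kappa>1$. The martingale theorem of Dedecker, Merlev\`ede and Rio (2023) requires $\sum k\vartheta(k)<\infty$, where $\vartheta(k)\ge\|\xi_k\|_1$ involves conditional moments up to order four.

The threshold $r/2$ cannot be lowered in Corollary \ref{bdd}. Let $(R_k)$ be the stationary residual lifetime of an aperiodic renewal process whose inter-arrival tail is regularly varying and of exact order $n^{-1-\kappa}$. Let $X_k$ be $\I_{R_k=0}$ times an independent random sign. Then $\|\xi_k\|_1=O(k^{-\kappa})$ by the renewal theorem with rate (Rogozin, 1973). Since $S_n=0$ on $\{R_0>n\}$, we have $\W_r(n)\ge cn^{-\kappa/r}$.

\subsection{Markov chains}

\begin{Corollary}\label{markov}
Let $(Y_i)$ be a stationary Markov chain with kernel $\Pi$ and invariant law $\mu$, such that $\|\Pi^n-\mu\|_{\LL^2(\mu)\to\LL^2(\mu)}\to0$. Let $p>3$, $f\in\LL^p(\mu)$ and $X_i=f(Y_i)-\mu(f)$. Then \eqref{rate} holds with $\sigma^2=\lim n^{-1}\E S_n^2$.
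\end{Corollary}

\noindent{\bf Proof.} By interpolation, $\Pi^n-\mu$ tends to $0$ geometrically fast on $\LL^p$ and on $\LL^{p/2}$. Hence $\hat f=\sum_{n\ge0}(\Pi^nf-\mu(f))$ is in $\LL^p$. Put $X_k^*=\hat f(Y_k)-\Pi\hat f(Y_{k-1})$ and $\gamma=\Pi\hat f(Y_{-1})$. For $X^*$ we have $\xi_k=(\Pi^{k-1}-\mu)\big(\Pi(\hat f^2)-(\Pi\hat f)^2\big)(Y_0)$, so $\theta_k$ decays geometrically. Remark \ref{simple} and Proposition \ref{cob} apply. $\square$

\medskip
Zhang and Xie (2026) obtain slower rates for $r\ge2$, for multivariate functions of geometrically ergodic chains. Fang, Koike and Su (2026) mention a further recent preprint on $W_r$ bounds specific to Markov chains. We have not seen it, and it may overlap with Corollary \ref{markov}.

\section{Proofs of the main results}

We may assume $\sigma=1$. The positive constants $C,c$ may depend on $p$ and on the sequence, but never on $n,N,m$ or on the test functions. The letter $h$ always denotes a power of two, $h\ge1$.

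\subsection{Two common tools}

Let $F_k$ be the conditional distribution function of $S_k$ given $\F_0$, and let $U$ be uniform on $[0,1]$ and independent of $\mathcal A$. Put $V_0=0$ and
\[
V_k=\sqrt k\,\Phi^{-1}\big(F_k(S_k-0)+U(F_k(S_k)-F_k(S_k-0))\big).
\]
Then $V_k$ has law $G_k$ and is independent of $\F_0$. Given $\F_0$, the pair $(S_k,V_k)$ is the quantile coupling. Hence, for every $s\ge1$,
\[
d_s(k):=\sqrt k\,\W_s(k)=\|S_k-V_k\|_s .
\]

\begin{Lemma}\label{sub}
If $X_0\in\LL^s$, then $d_s(k+l)\le d_s(k)+d_s(l)$. Consequently, for $N\ge6$,
\[
\max_{k\le N}d_s(k)^s\le C_s\Big(d_s(1)^s+\max_{2\le n\le N/2}\frac1n\sum_{k=n}^{2n}d_s(k)^s\Big).
\]
\end{Lemma}

\noindent{\bf Proof.} Construct $V'$ from $S_{k+l}-S_k$ and $\F_k$ as $V_l$ was constructed from $S_l$ and $\F_0$, using a new uniform variable. Then $V'$ is independent of $\F_k\vee\sigma(U)$. So $V_k+V'$ has law $G_{k+l}$ and is independent of $\F_0$. By stationarity, $\|S_{k+l}-V_k-V'\|_s\le d_s(k)+d_s(l)$.

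For $k\le5$ we have $d_s(k)\le5d_s(1)$. For $k\ge6$ put $n=[k/3]$. If $n+2\le j\le2n$, then $n\le k-j\le2n$. Averaging $d_s(k)\le d_s(j)+d_s(k-j)$ over these $j$ and applying Jensen's inequality ends the proof. $\square$

\medskip
By a \emph{random function} we mean an $\F_0$-measurable one. For finitely many random functions $f_k$, telescoping gives Lindeberg's identity
\begin{equation}\label{lind}
\sum_k\E\big(f_k(S_k)-f_k(V_k)\big)=\sum_{m\ge1}D_m(u_m),
\end{equation}
where
\[
u_m=\sum_{k\ge m}H_{k-m}f_k,\qquad D_m(u)=\E\big(u(S_m)-H_1u(S_{m-1})\big).
\]
For fixed $n$, all the functions $u$ used below satisfy $|u^{(i)}(x)|=O((\Gamma+|x|)^{p-i})$ for $0\le i\le3$ and some $\Gamma\in\LL^p$ (with $p=3$ in Theorem \ref{T1}). All the expectations are therefore finite.

We shall also use the rearrangement inequality $\E|AA'A''|\le\int_0^1Q_AQ_{A'}Q_{A''}du$, and the fact that conditional expectation does not increase $\int_0^tQ_A\,du$.

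\subsection{Proof of Theorem \ref{T1}}

Define on $]0,1[$ the function
\[
\mathcal Q=1+Q_{X_0}^3+\sum_h(\sqrt h+Q_{S_h})Q_{Z_h}.
\]
We first check that
\begin{equation}\label{Qint}
\int_0^1\mathcal Q\,L^\tau du<\infty .
\end{equation}
The moment assumption is equivalent to $\int Q_{X_0}^3L^\tau du<\infty$. Let $\|\cdot\|$ be either of the two norms in \eqref{C}. It is contracted by conditional expectations, so $n\|Z_n\|$ is subadditive. Hence $h\|Z_h\|\le\frac2{h-1}\sum_{k<h}k\|Z_k\|$ for $h\ge2$, and \eqref{C} gives
\[
\sum_h\Big(h^{1/2}\int_0^1Q_{Z_h}L^{1/2+\tau}du+h^{1/3}\|Q_{Z_h}L^\tau\|_{\LL^{3/2}(0,1)}\Big)<\infty .
\]
Under our assumptions, Corollary 2.1 of Dedecker, Merlev\`ede and Rio (2009) with $r=p=3$ states that $W_3(P_{S_h},G_h)\le Ch^{1/3}$. Thus $\|Q_{S_h}-\sqrt h\,Q_Y\|_{\LL^3(0,1)}\le Ch^{1/3}$. Since $Q_Y\le C\sqrt L$, H\"older's inequality proves \eqref{Qint}.

Now fix $N\ge6$ and $2\le n\le N/2$, and let $a=\max_{k\le N}d_1(k)$. For $n\le k\le2n$ put
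\[
g_k(x)=\mathrm{sign}\big(\Phi(x/\sqrt k)-F_k(x)\big),\qquad f_k(x)=\int_0^xg_k .
\]
Then $d_1(k)=\E(f_k(S_k)-f_k(V_k))$ and $|H_1f_k-f_k|\le1$. Apply \eqref{lind} to the functions $H_1f_k$. The derivative $u_m''$ is the function $v_m$ of Lemma \ref{BMO}; let $\Lambda_m$ be as in that lemma. Taylor's formula and the martingale property give
\begin{equation}\label{tay1}
\sum_{k=n}^{2n}d_1(k)\le Cn+C\sum_{m=1}^{2n}\E\big((1+|X_m|^3)\Lambda_m(S_{m-1})\big)+\frac{I_1}2,
\end{equation}
where $I_h=\sum_{m\ge0}\E\big(v_{m+1}(S_m)\,Z_h\circ T^m\big)$.

By Lemma \ref{BMO}(b), for $c$ small enough,
\[
e^{c\Lambda_m(S_{m-1})}\le e^{c\Lambda_m(V_{m-1})}\big(2+|S_{m-1}-V_{m-1}|\big)^{1/2}.
\]
Let $\mathbf m$ be uniform on $\{1,\dots,3n\}$ and independent of everything else, and set $\Lambda=\Lambda_{\mathbf m}(S_{\mathbf m-1})$. Note that $\Lambda_m=1$ for $m>2n$. Lemma \ref{BMO}(c) and the Cauchy--Schwarz inequality give $\E e^{c\Lambda}\le C(2+a)$, after decreasing $c$. Since also $\Lambda\le C\log(eN)$, we obtain
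\begin{equation}\label{ell}
Q_\Lambda\le C\ell,\qquad\text{where}\quad\ell=\log(2+a)+\min(\log(eN),L).
\end{equation}
By stationarity and rearrangement, the second term in \eqref{tay1} is at most $Cn\int(1+Q_{X_0}^3)\ell\,du$.

It remains to bound $I_1$. The martingale property gives $2Z_{2h}=Z_h+\E_0(Z_h\circ T^h)$, whence
\begin{align*}
2(I_h-I_{2h})={}&\sum_{0\le m<h}\E\big(v_{m+1}(S_m)\,Z_h\circ T^m\big)\\
&+\sum_{m\ge h}\E\Big(\big(v_{m+1}(S_m)-v_{m+1-h}(S_{m-h})\big)Z_h\circ T^m\Big).
\end{align*}
Let $h\le n$. By Lemma \ref{BMO}(a), the first sum is at most $Ch\sqrt n\|Z_h\|_1\le Cn\sqrt h\|Z_h\|_1$ in absolute value. In the second sum only the indices $m<3n$ contribute. Replacing $v_{m+1-h}$ by $H_hv_{m+1}$ and using the definition of $\Lambda_{m+1}$, we get
\[
|v_{m+1}(S_m)-v_{m+1-h}(S_{m-h})|\le C\big(\sqrt h+|S_m-S_{m-h}|\big)\Lambda_{m+1}(S_m).
\]
Hence, by \eqref{ell} and rearrangement,
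\[
|I_h-I_{2h}|\le Cn\int_0^1(\sqrt h+Q_{S_h})Q_{Z_h}\,\ell\,du .
\]
For the power of two $h\in\,]n,2n]$, we have directly $|I_h|\le Cn\sqrt h\|Z_h\|_1$.

Summing over $h$ shows that \eqref{tay1} is at most $Cn\int\mathcal Q\,\ell\,du$. By Lemma \ref{sub}, $a\le C\int\mathcal Q\,\ell\,du$. Since $a$ is finite and $\mathcal Q$ is integrable, the term $\log(2+a)$ can be absorbed, and
\[
d_1(N)\le a\le C+C\int_0^1\mathcal Q\min(\log(eN),L)\,du .
\]
If $\tau=1$, this is bounded by \eqref{Qint}. If $\tau<1$, the ratio $\min(\log(eN),L)/\log^{1-\tau}(eN)$ is at most $L^\tau$ and tends to $0$ pointwise. Dominated convergence ends the proof. $\square$

\subsection{Proof of Theorem \ref{T2}}

As in the nonstationary examples of Bolthausen (1982), we skew an increment when the past lies in a well chosen set. To keep stationarity, this set is read from a sliding window.

\begin{Lemma}\label{step}
There are universal constants $c_0>0$ and $\nu\in\,]0,1/20]$ with the following property. Let $(X_i)$ be bounded stationary martingale differences with $\E_0X_1^2=1$. Let $U_m=U_0\circ T^m$ be uniform on $[0,1]$, $\F_m$-measurable, and independent of $\F_{m-1}\vee\sigma(X_m)$. There is $C_X$ such that, for $n\ge C_X$, $\epsilon\in\,]0,1]$ and $M=n^{1/2-\nu}$, one can find bounded stationary martingale differences $(X_i')$ with $\E_0X_1'^2=1$, and an event $\mathcal E$ of probability $\epsilon M^{-3}$, such that
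\[
\|X_0'-X_0\|_2^2\le\frac2M,\qquad|X_0'|\le|X_0|+\frac1M+M\I_{\mathcal E},\qquad W_1(P_{S_n'},G_n)\ge c_0\,\epsilon\log n-C_X .
\]
Moreover, $X_0'$ is a function of $(X_j)_{j\le0}$ and $U_0$.
\end{Lemma}

\noindent{\bf Proof.} Here $c$ and $C$ are universal and $n$ is large. Let
\[
A=\big\{|S_n|\le M\text{ and }2\sqrt k\le S_k\le3\sqrt k\text{ for all integers }k\in[M^2,n/2]\big\}.
\]
We first show that $\PP(A)\ge n^{-1/10}$ if $\nu$ is small. By the Skorokhod embedding (Hall and Heyde, 1980, Theorem A.1), $(S_k)$ has the law of $(B_{\tau_k})$. Here $B$ is a Brownian motion, and $\tau_k-k$ is a martingale whose increments have bounded moments of every order. Outside an event of probability $O(1/n)$, Burkholder's inequality gives $\max_{k\le n}|\tau_k-k|\le n^{3/5}$, and then $\max_{k\le n}|B_{\tau_k}-B_k|\le n^{1/3}\le M/4$. Therefore
\[
\PP(A)\ge\PP\Big(|B_n|\le\frac M2\ \text{ and }\ \frac94\le\frac{B_t}{\sqrt t}\le\frac{11}4\text{ for }M^2\le t\le\frac n2\Big)-O(1/n).
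\]
By the Markov property, the stationary Ornstein--Uhlenbeck process $e^{-s/2}B_{e^s}$ stays in $[9/4,11/4]$ during a time $t$ with probability at least $ce^{-Ct}$. Here $t\le2\nu\log n$. Given this event, $|B_n|\le M/2$ has probability at least $cn^{-\nu}$. So $\PP(A)\ge cn^{-(2C+1)\nu}-O(1/n)$, and we fix $\nu$ accordingly.

Let $A_m\in\F_{m-1}$ be the translate of $A$ with $A_{n+1}=A$. Put
\[
\pi=\frac{\epsilon}{M^3\PP(A)},\qquad J_m=M(\I_{U_m\le\pi}-\pi),\qquad q=\E J_0^2\le\frac{n^{1/10}}M,
\]
and define
\[
X_m'=(1-q\I_{A_m})^{1/2}X_m+\I_{A_m}J_m,\qquad\mathcal E=A_0\cap\{U_0\le\pi\}.
\]
These are martingale differences with conditional variance $1$. We have $\|X_0'-X_0\|_2^2\le2q\PP(A)\le2/M$ and $M\pi\le1/M$, which gives the first two bounds. Also $\E X_0'^4\le C_XM$, and
\[
\gamma_m:=\E_{m-1}X_m'^3=(1-q\I_{A_m})^{3/2}\E_{m-1}X_m^3+\I_{A_m}\E J_0^3,\qquad\frac\epsilon2\le\PP(A)\E J_0^3\le\epsilon .
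\]

Apply Lindeberg's identity to the $1$-Lipschitz function $f=H_{M^2}|\cdot|$. With $t_m=n-m+M^2$, we have $(H_{n-m}f)'''=2\varphi_{t_m}'$ and $\sum_m\|\varphi_{t_m}''\|_\infty\le C/M$. Taylor's formula at order four gives
\[
W_1(P_{S_n'},G_n)\ge\frac13\sum_{m=1}^n\E\big(\gamma_m\varphi_{t_m}'(S_{m-1}')\big)-C_X .
\]
We have $|\gamma_m|\le C_Xn^{1/10}$ and $\|S_{m-1}'-S_{m-1}\|_2\le(2n/M)^{1/2}$. So replacing $S'$ by $S$ in the sum costs at most $C_Xn^{3/5}M^{-3/2}=o(1)$.

The first part of $\gamma_m$ then contributes at most $\|X_0\|_\infty\sum_m\E|\varphi_{t_m}'(S_{m-1})|$, and this is at most $C_X$. Indeed, for $m\le n/2+1$ we use $|\varphi_t'|\le C/t$. For larger $m$, Theorem \ref{T1} gives $W_1(P_{S_{m-1}},G_{m-1})\le C_X$, so that
\[
\E|\varphi_{t_m}'(S_{m-1})|\le C(nt_m)^{-1/2}+C_Xt_m^{-3/2}.
\]

By stationarity, the second part of $\gamma_m$ contributes
\[
\E J_0^3\;\E\Big(\I_A\sum_{k=1}^n\varphi'_{k-1+M^2}(S_n-S_k)\Big).
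\]
On $A$, for $M^2\le k\le n/2$, we have $-4\sqrt k\le S_n-S_k\le-\sqrt k$, so the $k$-th term is at least $c/k$. The absolute values of the other terms add up to at most $C$. The inner sum is thus at least $c\nu\log n$ on $A$, and the lemma follows. $\square$

\medskip
We now work on the space of an iid sequence $(X_m^{(0)},U_m^{(1)},U_m^{(2)},\dots)_{m\in\mathbb Z}$, with its shift and natural filtration. The coordinates are independent, $X_m^{(0)}$ is a symmetric sign, and the $U_m^{(i)}$ are uniform. Construct $X^{(i)}$ from $X^{(i-1)}$ and $U^{(i)}$ by Lemma \ref{step}, with parameters $n_i$ and $\epsilon_i=2^{-i}/\psi(n_i)$. Put $n_0=M_0=1$. Since $b_n\psi(n)=o(\log n)$, we can take $n_i>n_{i-1}$ so large that
\[
W_1(P_{S^{(i)}_{n_i}},G_{n_i})\ge i\,b_{n_i}+1,\qquad\frac{2n_{i-1}}{M_i}\le4^{-i},\qquad2M_{i-1}\le M_i\le\frac{n_i}4 .
\]
Then $X_0^{(i)}$ converges in $\LL^2$. The limit defines stationary martingale differences $(X_m)$ with conditional variance $1$. They are ergodic, being a factor of an iid sequence. Moreover $\|S_{n_i}-S_{n_i}^{(i)}\|_2\le\sum_{j>i}2^{-j}\le1$, so $W_1(P_{S_{n_i}},G_{n_i})\ge i\,b_{n_i}$.

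Finally, $|X_0|\le2+\sum_iM_i\I_{\mathcal E_i}$, and almost surely only finitely many $\mathcal E_i$ occur. If $\mathcal E_i$ is the last one, then $|X_0|\le4M_i\le n_i$. Hence
\[
\E\big(|X_0|^3\psi(|X_0|)\big)\le8\psi(2)+64\sum_i\epsilon_i\psi(n_i)<\infty.\qquad\square
\]

\subsection{Proof of Theorem \ref{T3}}

From now on $r=p-2>1$, $r'=r/(r-1)$ and $b=\max(1,r-1/2)$, so that $r-1<b<r$. General orders are denoted by $s$.

The variable $\xi_{k+1}$ has the law of $\E_{-1}\xi_k$, and $\min(z,z^r)$ is comparable to a convex increasing function. Hence $\theta_l\le\theta_k$ and $\beta_l\le C\beta_k$ for $l\ge k$. So \eqref{H} implies
\begin{equation}\label{eps}
\sum_h\epsilon_h<\infty,\qquad\text{where}\quad\epsilon_h=h^{1/2}\beta_h+(h^{r/p}\theta_h)^{1/r}.
\end{equation}
In particular, $\beta_h\le Ch^{-1/2}$ and $\theta_h\le Ch^{-r/p}$. Fix $N\ge6$ and put
\[
a=\max_{k\le N}d_r(k),\qquad K=1+\max_{k\le N}k^{-1/p}d_p(k),\qquad M=a+K .
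\]
H\"older's inequality gives
\begin{equation}\label{interp}
d_s(k)^s\le M^sk^{(s-r)/2}\qquad\text{for }r\le s\le p\text{ and }k\le N .
\end{equation}
It therefore suffices to bound $M$ independently of $N$.

For $1\le m\le N$, let $h_m$ be the largest power of two not exceeding $(m+1)/2$. For $h\le h_m$ put $\eta_{m,h}=\E_{m-h}(X_m^2)-1$, which has the law of $\xi_h$. If $\lambda\ge0$ is a $1$-Lipschitz random function and $h\le h_m$, then
\begin{equation}\label{comp}
\|\lambda(S_{m-h})\|_s\le C\|\lambda(V_m)\|_s+C+d_s(m-h)\qquad(r\le s\le p).
\end{equation}
Indeed, for $m\ge2$ we have $m-h\ge m/3$, so that $\varphi_{m-h}\le\sqrt3\,\varphi_m$. For $m=1$ we use $\lambda(0)\le\lambda(V_1)+|V_1|$.

The next lemma bounds one step of \eqref{lind}. Its main point is that the weight $X_m^2$ can be removed from $\E(X_m^2\lambda^r(S_{m-1}))$. This is why $r+2$ moments suffice in place of $3r$.

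\begin{Lemma}\label{key}
Let $m\le N$. Let $u$ be a random function with $|u'''|\le\lambda^{r-1}$, where $\lambda\ge0$ is a $1$-Lipschitz random function with $\lambda(0)\in\LL^p$. Then
\[
|D_m(u)|\le CKR_m(\lambda)^{1/r'}+\Theta_m(u),
\]
where
\[
R_m(\lambda)=M^r+\|\lambda(V_m)\|_r^r+m^{-r/p}\|\lambda(V_m)\|_p^r,\qquad\Theta_m(u)=\E|\eta_{m,h_m}u''(S_{m-h_m})| .
\]
\end{Lemma}

\noindent{\bf Proof.} Define a maximal function directed towards the origin by
\[
\bar\lambda(x)=\sup_{0\le t\le1}\Big(\int_0^1\lambda(x-tyx)^b\,dy\Big)^{1/b}.
\]
Then $\bar\lambda\ge\lambda$, and $\bar\lambda$ is $1$-Lipschitz by Minkowski's inequality. Since $\varphi_m$ increases towards the origin, $\bar\lambda^b\varphi_m^{b/s}\le\mathcal M(\lambda^b\varphi_m^{b/s})$. Hence $\|\bar\lambda(V_m)\|_s\le C\|\lambda(V_m)\|_s$ for $s=r$ and $s=p$.

The mean of $\lambda^{r-1}$ over $[x,y]$ is at most $\max(\bar\lambda(x),\bar\lambda(y))^{r-1}$; if $x<0<y$, cut the interval at $0$ to see this. So both $\psi=u''$ and $\psi=\bar\lambda^r$ satisfy
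\begin{equation}\label{haj}
|\psi(x)-\psi(y)|\le r|x-y|\max(\bar\lambda(x),\bar\lambda(y))^{r-1}.
\end{equation}

Write $\eta_h=\eta_{m,h}$ and $x_h=S_{m-h}$, and set
\[
\mathcal N=\max_{h\le h_m}\E\big((1+X_m^2)\bar\lambda^r(x_h)\big)=\max_{h\le h_m}\E\big((2+\eta_h)\bar\lambda^r(x_h)\big)<\infty .
\]
Let $h<h_m$. Since $\eta_h\ge-1$, we have $1+|\eta_h|\le2(2+\eta_h)$. Together with $\E_{m-2h}\eta_h=\eta_{2h}$, this gives
\[
\E\big((1+|\eta_h|)\max(\bar\lambda(x_h),\bar\lambda(x_{2h}))^r\big)\le4\mathcal N .
\]
Now use \eqref{haj}, H\"older's inequality with the weight $1+|\eta_h|$, and the bound $z^r(1+z)^{1-r}\le\min(z,z^r)$. We obtain
\begin{align*}
\big|\E(\eta_h\psi(x_h))-\E(\eta_{2h}\psi(x_{2h}))\big|&=\big|\E\big(\eta_h(\psi(x_h)-\psi(x_{2h}))\big)\big|\\
&\le C\mathcal N^{1/r'}\Big(\E\big(|x_h-x_{2h}|^r\min(|\eta_h|,|\eta_h|^r)\big)\Big)^{1/r}.
\end{align*}
The increment $x_h-x_{2h}$ is the sum of a variable with law $G_h$ and a remainder whose $\LL^p$ norm is at most $Kh^{1/p}$. We use rearrangement for the former and H\"older's inequality for the latter. The last expectation is then at most $C(h^{r/2}\beta_h^r+K^rh^{r/p}\theta_h)\le C(K\epsilon_h)^r$. By \eqref{eps}, for every $h\le h_m$,
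\begin{equation}\label{tele}
|\E(\eta_h\psi(x_h))|\le CK\mathcal N^{1/r'}+\E|\eta_{h_m}\psi(x_{h_m})| .
\end{equation}

First take $\psi=\bar\lambda^r$. By \eqref{comp} and $\theta_{h_m}\le Cm^{-r/p}$,
\[
\mathcal N\le2\max_{h\le h_m}\|\bar\lambda(x_h)\|_r^r+\theta_{h_m}\|\bar\lambda(x_{h_m})\|_p^r+CK\mathcal N^{1/r'}\le CR_m(\lambda)+CK\mathcal N^{1/r'}.
\]
Since $K^r\le R_m(\lambda)$, it follows that $\mathcal N\le CR_m(\lambda)$.

Next put $\mu_p=\E|X_0|^p\ge1$. Taylor's formula, the martingale property and H\"older's inequality with the weight $1+X_m^2$ give
\begin{align}
\big|D_m(u)-\tfrac12\E(\eta_1u''(x_1))\big|&\le C_p\E\big((1+|X_m|^3)\lambda^{r-1}(x_1)\big)+C_p\mu_p\nonumber\\
&\le C_p\big(\mu_p^{1/r}\mathcal N^{1/r'}+\mu_p\big).\label{tay2}
\end{align}
We conclude by \eqref{tele} with $\psi=u''$ and $h=1$. $\square$

\medskip
\noindent{\bf Step 1: the distance of order $p$.} Fix $k\le N$. Apply Lemma \ref{test} with $s=p$, conditionally on $\F_0$, to the pair $(S_k,V_k)$. This gives random functions $\delta$ and $f$. Put
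\[
u_m=H_{k-m}f,\qquad\lambda_m=(H_{k-m}\delta^r)^{1/r}.
\]
The function $\lambda_m$ is $1$-Lipschitz. By \eqref{gder}, $|u_m'''|\le C\lambda_m^{r-1}$ and $|u_m''|\le C\lambda_m^r$. By Jensen's inequality, $\|\lambda_m(V_m)\|_s\le\|\delta(V_k)\|_s\le d_s(k)$ for $s=r,p$. Using \eqref{comp}, we get
\[
R_m(\lambda_m)\le CM^r(k/m)^{r/p},\qquad\Theta_m(u_m)\le C\theta_{h_m}\|\lambda_m(S_{m-h_m})\|_p^r\le CK^r(k/m)^{r/p}.
\]
Since $r<p$, we have $\sum_{m\le k}(k/m)^{r/p}\le Ck$. Lemma \ref{test}, identity \eqref{lind} and Lemma \ref{key} give $d_p(k)^p\le CkKM^{r-1}$. Hence
\begin{equation}\label{K}
K^p\le CKM^{r-1}.
\end{equation}

\noindent{\bf Step 2: the distance of order $r$.} Let $2\le n\le N/2$. For $n\le k\le2n$, apply Lemma \ref{test} with $s=r$, conditionally on $\F_0$, to $(S_k,V_k)$. This gives $\delta_k$, $f_k$ and $g_k=f_k'$. Define $u_m$ as in \eqref{lind}, and let $\rho_{m,j}$ and $\lambda_m$ be given by Lemma \ref{major}. Then $|u_m'''|\le C\lambda_m^{r-1}$.

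In the notation of that lemma, $\E\Sigma_r\le Cna^r$ and $\E\Sigma_p\le Cn^2K^p$. It follows that
\begin{equation}\label{sumr}
\sum_{m\le2n}\|\lambda_m(V_m)\|_r^r\le Cna^r .
\end{equation}
It also follows that $\sum_{n/2<m\le2n}\|\lambda_m(V_m)\|_p^p\le Cn^2K^p$, and that $\|\lambda_m(V_m)\|_p^p\le CnK^p$ for each $m\le n/2$. These bounds give $\sum_{m\le2n}m^{-r/p}\|\lambda_m(V_m)\|_p^r\le CnK^r$. Thus $\sum_mR_m(\lambda_m)\le CnM^r$ and, by H\"older's inequality,
\[
\sum_{m\le2n}KR_m(\lambda_m)^{1/r'}\le CnKM^{r-1}.
\]

To bound $\Theta_m(u_m)$, let $q=\min(r,p/2)$, let $q'$ be its conjugate exponent, and put $s=(r-1)q'\in[r,p]$. We have $\|\xi_h\|_q\le Ch^{-r/(2q)}$. For $q=p/2$ this is the bound on $\theta_h$. For $q=r$ it follows from $\E|\xi_h|^r\le\beta_h^r+\theta_h^{p/2}$. Next, by Lemma \ref{major}(a), \eqref{comp} and \eqref{interp},
\begin{align*}
\|u_m''(S_{m-h_m})\|_{q'}&\le C\sum_{j=0}^{2n}(1+j)^{-1/2}\|\rho_{m,j}(S_{m-h_m})\|_s^{r-1}\\
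&\le C\sqrt n\,\big(Mn^{(s-r)/(2s)}\big)^{r-1}=CM^{r-1}n^{r/(2q)}.
\end{align*}
So $\Theta_m(u_m)\le CM^{r-1}(n/m)^{r/(2q)}$. Since $r<2q$, these terms add up to at most $CnM^{r-1}$.

Lemma \ref{test}, identity \eqref{lind} and Lemma \ref{key} now give $\sum_{k=n}^{2n}d_r(k)^r\le CnKM^{r-1}$. By Lemma \ref{sub},
\begin{equation}\label{a}
a^r\le CKM^{r-1}.
\end{equation}

\noindent{\bf Step 3: conclusion.} By \eqref{a}, $M^r\le CKM^{r-1}$, that is, $M\le CK$. Then \eqref{K} gives $K^p\le CK^r$. Since $p>r$, both $K$ and $M$ are bounded independently of $N$. The announced rates follow from \eqref{interp}.

If $\E_0X_1^2=1$, all the $\eta_{m,h}$ vanish and $\mathcal N\le C_p(1+a^r+\|\lambda(V_m)\|_r^r)$. In Step 2 we then use \eqref{tay2} and \eqref{sumr} directly. This gives $a^r\le C_p\mu_p^{1/r}(\mu_p+a^r)^{1/r'}$, and hence $a^r\le C_p\mu_p$. $\square$

\section{Appendix}

All functions in this section are deterministic. The constructions are measurable in the data, so they can be applied conditionally on $\F_0$.

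\subsection{The heat equation with a bounded source}

\begin{Lemma}\label{BMO}
Let $n\ge2$. Let $|g_k|\le1$ for $n\le k\le2n$, and $g_k=0$ otherwise. For $m\ge1$ set
\[
v_m=\sum_{k\ge m}(H_{k-m+1}g_k)',\qquad\Lambda_m(x)=1+\sup_{y\ne x}\frac{|v_m(x)-v_m(y)|}{|x-y|}.
\]
Then, with universal constants:
\begin{enumerate}
\item[(a)] $|v_m|\le C\sqrt n$ and $|v_m-H_hv_{m+h}|\le C\sqrt h$;
\item[(b)] $\Lambda_m\le C\log(en)$ and $\Lambda_m(x)\le\Lambda_m(y)+C\log(2+|x-y|)$;
\item[(c)] $\sum_{m=1}^{3n}\int e^{c\Lambda_m}dG_{m-1}\le Cn$.
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} We have $|(H_jg_k)^{(i)}|\le Cj^{-i/2}$ for $j\ge1$ and $i\le3$. This gives (a), the bound $|v_m'|\le C\log(en)$, and
\[
|v_m'(x)-v_m'(y)|\le C\sum_{j\ge1}\min(j^{-1},|x-y|j^{-3/2})\le C\log(2+|x-y|).
\]
Difference quotients of $v_m$ are means of $v_m'$, so (b) follows.

If $m\le n/2$ or $m>2n$, then $\Lambda_m\le C$. For the other $m$, we have $\varphi_{m-1}(x)\le Cn^{-1/2}e^{-x^2/(4n)}$. So (c) follows by expanding the exponential, once we know that
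\begin{equation}\label{loc}
\sum_{m=1}^{2n}\int_I\Lambda_m^q\,dx\le(Cq)^qn^{3/2}
\end{equation}
for every $q\ge2$ and every interval $I$ of length $\sqrt n$.

Consider the convolution operator $\mathcal T$ on $\mathbb Z\times\R$ given by $(\mathcal Tg)_m=\sum_{j\ge1}\varphi_j''*g_{m+j-1}$, so that $v_m'=(\mathcal Tg)_m$. Its symbol is bounded by $\sum_{j\ge1}t^2e^{-jt^2/2}\le2$. The space $\mathbb Z\times\R$ is doubling for the metric defined by $\varrho(j,x)=|j|^{1/2}+|x|$. The kernel $\mathcal K(j,x)=\varphi_j''(x)\I_{j\ge1}$ satisfies
\[
|\partial_x\mathcal K|\le C(1+\varrho)^{-4},\qquad|\mathcal K(j+1,x)-\mathcal K(j,x)|\le C(1+\varrho)^{-5},
\]
and hence H\"ormander's condition. By the Calder\'on--Zygmund theorem (Coifman and Weiss, 1971, Chapter III), $\mathcal T$ and its adjoint are of weak type $(1,1)$. Marcinkiewicz interpolation and duality give $\|\mathcal T\|_{\LL^q\to\LL^q}\le Cq$ for $q\ge2$.

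Let $3I$ and $5I$ be the concentric dilates of $I$. By (a), $\Lambda_m\le C+\mathcal M(v_m'\I_{3I})$ on $I$. On $3I$,
\[
|v_m'-(\mathcal T(g\I_{5I}))_m|\le\sum_{j\le2n}\int_{|z|\ge\sqrt n}|\varphi_j''(z)|\,dz\le C .
\]
The operator $\mathcal M$ is bounded on $\LL^q$ uniformly in $q\ge2$, and $\|g\I_{5I}\|_q^q\le10n^{3/2}$. This proves \eqref{loc}. $\square$

\subsection{Test functions for minimal distances}

The next lemma refines the comparison between minimal and ideal distances due to Rio (1998, 2009). It keeps track of the local size of the test function.

\begin{Lemma}\label{test}
Let $s>1$, and let $S,V$ be nondecreasing left-continuous functions on $]0,1[$. There are a $1$-Lipschitz function $\delta\ge0$ and a smooth function $f$ with $f(0)=0$ such that, on $]0,1[$,
\[
\delta(V)\le|S-V|\qquad\text{and}\qquad|S-V|^s\le C\big(1+f(S)-f(V)\big).
\]
Moreover, with $g=f'$ and $\alpha=\min(1,s-1)/2$, for $0\le l\le3$,
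\begin{gather}
|g^{(l)}|\le C\delta^{s-1},\qquad\text{and}\quad|g^{(l)}|\le C\delta^{s-1-l}\ \text{ if }l<s-1,\label{gder}\\
|g(x)-g(y)|\le C|x-y|^\alpha(\delta(x)+|x-y|)^{s-1-\alpha}.\label{ghol}
\end{gather}
The constants depend only on $s$.
\end{Lemma}

\noindent{\bf Proof.} Put
\[
\delta_+(x)=\sup_t\big(\min(x-V(t),S(t)-x)\big)_+,
\]
and define $\delta_-$ by exchanging $S$ and $V$. These functions are finite and $1$-Lipschitz. By monotonicity of $S$ and $V$, they are never both positive. Let $\delta=\max(\delta_+,\delta_-)$.

If $\delta_+(V(t))>d>0$, there is $t'$ with $V(t')<V(t)-d$ and $S(t')>V(t)+d$. Then $t'<t$, so $S(t)>V(t)+d$. The case of $\delta_-$ is symmetric. Hence $\delta(V)\le|S-V|$.

Let $\omega$ be a smooth probability density supported by $[-1/2,1/2]$, and let $\omega_i(x)=2^{-i}\omega(2^{-i}x)$. Define
\[
\chi_i=(\I_{\delta_+>2^i}-\I_{\delta_->2^i})*\omega_i,\qquad g=\sum_{i\ge0}2^{i(s-1)}\chi_i,\qquad f(x)=\int_0^xg .
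\]
Then $|\chi_i^{(l)}|\le C2^{-il}\I_{\delta>2^{i-1}}$. Summing geometric series gives \eqref{gder}. Since $\min(1,z)\le z^\alpha$, it also gives \eqref{ghol}.

Suppose that $\Delta=S(t)-V(t)>0$. On $]V(t),S(t)[$ we have $\delta_-=0$, so all the $\chi_i$ are nonnegative there. On the middle third of this interval, $\delta_+\ge\Delta/3$. If $\Delta\ge5$, choose $i\ge0$ with $\Delta/10<2^i\le\Delta/5$. Then $\chi_i=1$ on the middle third, and $f(S(t))-f(V(t))\ge c\Delta^s$. The case $\Delta<0$ is symmetric. $\square$

\subsection{Maximal regularity with Gaussian weights}

Let $O_tf(y)=\E f(e^{-t/2}y+\sqrt{1-e^{-t}}\,Y)$ be the Ornstein--Uhlenbeck semigroup and $\mathcal L$ its generator. We use two classical results, valid for $1<q<\infty$.
\begin{itemize}
\item The semigroup is self-adjoint on $\LL^2(G_1)$ and contracts every $\LL^q(G_1)$. By Lamberton (1987), the map $F\mapsto\mathcal L\int_0^tO_{t-t'}F(t')\,dt'$ is therefore bounded on $\LL^q([0,t_0];\LL^q(G_1))$ for finite $t_0$.
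\item By Meyer (1984), $\|f''\|_q\le C_q(\|\mathcal Lf\|_q+\|f\|_q)$ on the domain of $\mathcal L$ in $\LL^q(G_1)$.
\end{itemize}

\begin{Lemma}\label{maxreg}
Let $1<q<\infty$ and $n\ge2$. Let $g_k\in\LL^q(G_k)$ for $n\le k\le2n$, and $g_k=0$ otherwise. Then
\[
\sum_{n/2<m\le2n}\int\Big|\sum_{k>m}(H_{k-m}g_k)''\Big|^qdG_m\le C_q\sum_k\int|g_k|^qdG_k .
\]
\end{Lemma}

\noindent{\bf Proof.} Write $\|\cdot\|_{q,t}$ for the norm of $\LL^q(G_t)$. By Jensen's inequality, $\|H_{t'-t}f\|_{q,t}\le\|f\|_{q,t'}$ for $t\le t'$. Set $\gamma_t=H_{k-t}g_k$ for $k-1<t\le k$, and
\[
U_t=\int_t^{2n}H_{t'-t}\gamma_{t'}\,dt'\qquad(n/2\le t\le2n).
\]
For an integer $m$, we have $U_m=\sum_{k>m}H_{k-m}g_k$.

Put $\tilde U_z(y)=U_{e^z}(e^{z/2}y)$ and $\tilde\gamma_z(y)=e^z\gamma_{e^z}(e^{z/2}y)$. Then $\tilde U_z=\int_z^{\log2n}O_{z'-z}\tilde\gamma_{z'}\,dz'$, and $z$ runs through an interval of length $\log4$. The two results above give $\int\|\tilde U_z''\|_{q,1}^qdz\le C_q\int\|\tilde\gamma_z\|_{q,1}^qdz$. In the original variables, this yields
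\[
\int_{n/2}^{2n}\|U_t''\|_{q,t}^q\,dt\le C_q\int_{n/2}^{2n}\|\gamma_t\|_{q,t}^q\,dt\le C_q\sum_k\|g_k\|_{q,k}^q .
\]
For $m<t<m+1\le2n$, we have $U_m=H_{t-m}U_t+(t-m)H_1g_{m+1}$. H\"older's inequality gives $|(H_1g)''|^q\le C_qH_1|g|^q$. Hence $\|U_m''\|_{q,m}\le\|U_t''\|_{q,t}+C_q\|g_{m+1}\|_{q,m+1}$. It remains to take $q$-th powers, integrate over $t$, and sum over $m$. $\square$

\begin{Lemma}\label{major}
Let $r>1$, $p=r+2$, $b=\max(1,r-1/2)$ and $n\ge2$. For $n\le k\le2n$, let $(\delta_k,g_k)$ be as in Lemma \ref{test} with $s=r$. Set $\delta_k=g_k=0$ for other $k$, and define
\[
\rho_{m,j}=(H_j\delta_{m+j}^b)^{1/b},\qquad w_m=\sum_{j\ge0}(H_jg_{m+j})'',\qquad\Sigma_s=\sum_k\int\delta_k^s\,dG_k .
\]
The following hold, with constants depending only on $r$.
\begin{enumerate}
\item[(a)] Each $\rho_{m,j}$ is $1$-Lipschitz, and $\int\rho_{m,j}^sdG_m\le\int\delta_{m+j}^sdG_{m+j}$ for $s\ge b$. Moreover,
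\[
|(H_jg_{m+j})^{(i)}|\le C(1+j)^{-i/2}\rho_{m,j}^{r-1}\qquad(i=1,2,3).
\]
\item[(b)] There are $1$-Lipschitz functions $\lambda_m\ge0$ with $|w_m|\le C\lambda_m^{r-1}$ such that, for $s\in\{r,p\}$,
\[
\sum_{n/2<m\le2n}\int\lambda_m^s\,dG_m\le C\Sigma_s,\qquad\int\lambda_m^s\,dG_m\le\frac{C\Sigma_s}n\quad\text{for }m\le n/2 .
\]
\end{enumerate}
\end{Lemma}

\noindent{\bf Proof.} (a) The first two claims are Minkowski's and Jensen's inequalities. For $j=0$, the third is \eqref{gder}. For $j\ge1$, write
\[
(H_jg)^{(i)}(x)=j^{-i/2}\E\big(g(x+\sqrt jY)\,\mathrm{He}_i(Y)\big),
\]
where $\mathrm{He}_i$ is the $i$-th Hermite polynomial, and apply H\"older's inequality with exponent $b/(r-1)>1$.

(b) Since $\E\,\mathrm{He}_2(Y)=0$, we may subtract $g(x)$ in the last formula when $i=2$. Then \eqref{ghol} gives
\begin{equation}\label{small}
|(H_jg_{m+j})''|\le Cj^{\alpha/2-1}(\rho_{m,j}+\sqrt j)^{r-1-\alpha}\qquad(j\ge1).
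\end{equation}
Define the $1$-Lipschitz function
\[
\rho_m=\sup_{l\ge1}\Big(\frac1l\sum_{0\le j<l}\rho_{m,j}^b\Big)^{1/b}.
\]
By Jensen's inequality, $\sum_{j<l}\rho_{m,j}^c\le l\rho_m^c$ for $0<c\le b$.

Let $d=|x-y|>0$. We bound the $j$-th term of $w_m(x)-w_m(y)$ by (a) if $j=0$, by \eqref{small} if $1\le j\le d^2$, and by (a) with $i=3$ if $j>d^2$. This gives
\begin{align*}
|w_m(x)-w_m(y)|\le{}&C(\rho_{m,0}(y)+d)^{r-1}+C\sum_{1\le j\le d^2}j^{\alpha/2-1}(\rho_{m,j}(y)+d)^{r-1-\alpha}\\
&+Cd\sum_{j>d^2}j^{-3/2}(\rho_{m,j}(y)+d)^{r-1}.
\end{align*}
Grouping the indices $j$ into dyadic blocks shows that the right-hand side is at most $C(\rho_m(y)+d)^{r-1}$. Consequently, the $1$-Lipschitz function
\[
\lambda_m(x)=\inf_y\big\{|w_m(y)|^{1/(r-1)}+\rho_m(y)+|x-y|\big\}
\]
satisfies $|w_m|\le C\lambda_m^{r-1}$ and $\lambda_m\le|w_m|^{1/(r-1)}+\rho_m$.

Apply Lemma \ref{maxreg} with $q=s/(r-1)$, and use \eqref{gder} for $|g_k|$ and for the term $j=0$. We get
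\[
\sum_{n/2<m\le2n}\int|w_m|^{s/(r-1)}dG_m\le C\Sigma_s .
\]
If $B$ is a Brownian motion, then
\[
\rho_m(B_m)^b\le\E\Big(\sup_{l\ge1}\frac1l\sum_{j<l}\delta_{m+j}^b(B_{m+j})\,\Big|\,B_m\Big).
\]
Jensen's inequality and the Hardy--Littlewood inequality in $\ell^{s/b}(\mathbb Z)$, applied along each path, give $\sum_m\int\rho_m^s\,dG_m\le C\Sigma_s$. This proves the first bound in (b).

For $m\le n/2$, only the indices $j\in[n/2,2n]$ contribute. By (a), $|w_m|\le C\rho_m^{r-1}$. Hence $\lambda_m^s\le C\rho_m^s\le Cn^{-1}\sum_j\rho_{m,j}^s$, and the second bound follows from (a). $\square$

\end{document}
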